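\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,framed}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\x}{\bm{x}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\cont}{\mathrm{C}}
\newcommand{\ANF}{\mathrm{ANF}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\VPe}{\mathrm{VP}_{\mathrm{e}}}
\newcommand{\dthree}{\Sigma\Pi\Sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Simple Interpolation and Reconstruction\\ for Dense Orbits in $\VPe$ and $\dthree$ Circuits}
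\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Medini and Shpilka proved that the affine orbit of the continuant polynomial, which is dense in $\VPe$, has an explicit interpolating set of size $O(n^{10})$, and can be reconstructed in deterministic polynomial time given a root-finding oracle. We give a short proof of this result, and of their other two interpolation theorems. Over every field, we obtain the following.
\begin{enumerate}
\item For the continuant, one non-adaptive algorithm gives both interpolation and reconstruction. It queries $O(n^5)$ points and reads each hidden linear function as a coefficient of the input along a family of parallel lines. The proof needs neither independent polynomial maps nor multivariate factoring, and it applies to the matching polynomial of any weighted graph.
\item For orbits of read-once formulas in alternating normal form, of product depth at most $\Delta$, every $(\Delta+6)$-independent map is an interpolating set generator. The original theorem asks for a uniform $(2\Delta+7)$-independent map.
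\item By the same argument as in the second item, every $6$-independent map is an interpolating set generator for orbits of sums of variable-disjoint products.
\end{enumerate}
All proofs are self-contained.
\end{abstract}

\tableofcontents

\section{Introduction}

An explicit hitting set for a class of algebraic circuits yields a lower bound against that class \cite{HS80}. For polynomial-size formulas ($\VPe$) and for depth-$3$ circuits ($\dthree$), constructing small hitting sets is a central challenge. Medini and Shpilka \cite{MS21} proposed to approach it through \emph{dense} subclasses, whose members approximate every polynomial of the larger class. Their subclasses are orbits of simple polynomials under invertible affine changes of variables.

Their main result concerns the orbit of the continuant polynomial, which Bringmann, Ikenmeyer and Zuiddam \cite{BIZ18} showed to be dense in $\VPe$ in characteristic other than $2$. It says that this orbit has a polynomial-size interpolating set and a polynomial-time reconstruction algorithm. The goal of this paper is a simpler proof of that result. The whole proof is in Section~\ref{sec:cont}, which needs only the notation and the elementary observation of Section~\ref{sec:prelim}. The later sections treat the other four classes of \cite{MS21}.

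We begin with the definitions needed for the statements.

\subsection{Basic definitions}

\subsubsection{Orbits}

Fix a field $\F$ and variables $\x=(x_1,\ldots,x_n)$. A \emph{linear function} is a polynomial of degree at most $1$. Linear functions are \emph{independent} if their homogeneous degree-$1$ parts are linearly independent.

\begin{definition}
For a polynomial $\Phi$ in $m\le n$ variables, the \emph{orbit} of $\Phi$ consists of all $\Phi(\ell_1,\ldots,\ell_m)$, where $\ell_1,\ldots,\ell_m\in\F[\x]$ are independent linear functions.
\end{definition}

\subsubsection{Hitting and interpolating sets}

\begin{definition}
A set $\cH\subseteq\F^n$ is a \emph{hitting set} for a class of polynomials if no nonzero member vanishes on it. It is an \emph{interpolating set} if no two distinct members agree on it. A polynomial map $\G$ into $\F^n$ is an \emph{interpolating set generator} if $f\mapsto f\circ\G$ is injective on the class.
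\end{definition}

\subsubsection{$k$-independent maps}

\begin{definition}[\cite{MS21}]
A polynomial map $\G(\bm y,z)$ into $\F^n$ is \emph{$1$-independent} if, for each standard basis vector $\ve_i$, some assignment to $\bm y$ turns $\G$ into $z\ve_i$. A sum of $k$ such maps, on disjoint sets of variables, is \emph{$k$-independent}. A map is \emph{uniform} if its coordinates are homogeneous of one common degree.
\end{definition}

The basic example is the generator of Shpilka and Volkovich \cite{SV15}.

\subsection{Our results}

Theorem numbers in \cite{MS21} refer to the arXiv version. Running time counts field operations and oracle calls. A root-finding oracle returns a root in the field of a given univariate polynomial, if there is one.

\subsubsection{The continuant polynomial}

The continuant is the polynomial
\[
\cont_m(x_1,\ldots,x_m)\triangleq\operatorname{Trace}\left(
\begin{pmatrix}x_1&1\\1&0\end{pmatrix}\cdots
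\begin{pmatrix}x_m&1\\1&0\end{pmatrix}\right).
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $\F$ be any field, and let $\mathcal C_n\subseteq\F[\x]$ be the union of the orbits of $\cont_1,\ldots,\cont_n$.
\begin{enumerate}
\item There is an explicit set $\cH$ of at most $n^2(n+1)^3$ points that is both an interpolating set and a hitting set for $\mathcal C_n$. If $|\F|<n^2$, the points lie over a polynomial-size extension with at least $n^2$ elements.
\item A deterministic polynomial-time algorithm, given $n$, a root-finding oracle and a black box for $f\in\mathcal C_n$, outputs independent linear functions $\ell_1,\ldots,\ell_m\in\F[\x]$ with $f=\cont_m(\ell_1,\ldots,\ell_m)$. It makes $O(n^5)$ non-adaptive queries to $f$. If $|\F|<n^3$, the queries and the root finding take place in a polynomial-size extension with at least $n^3$ elements.
\end{enumerate}
\end{theorem}

This contains Corollary~1.18 and Theorems~1.19 and~1.20 of \cite{MS21}, under the same assumptions on the field. There the hitting set has size $O(n^6)$, the interpolating set has size $O(n^{10})$, and the algorithm is adaptive.

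\subsubsection{Orbits of read-once formulas}

A \emph{read-once formula} (ROF) is a binary tree whose leaves compute functions $\alpha x_i+\beta$ of distinct variables, and whose gates compute the sum or the product of their children, plus a constant. The canonical ROF in alternating normal form is given by $\ANF_0=x_1$ and $\ANF_{\Delta+1}=F_1F_2+F_3F_4$, where the $F_i$ are variable-disjoint copies of $\ANF_\Delta$.

\begin{theorem}[{\cite[Theorem 1.22]{MS21}}]\label{thm:rof}
If $f\ne0$ is in the orbit of a ROF on at most $2^t$ variables, then $f\circ\G\neq0$ for every $(t+1)$-independent map $\G$.
\end{theorem}

\begin{theorem}\label{thm:anf}
Let $f\neq g$ be in the orbits of $\ANF_{\Delta_1}$ and $\ANF_{\Delta_2}$. If $\G$ is $k$-independent and $k\ge\max\{\Delta_1,\Delta_2\}+6$, then $f\circ\G\neq g\circ\G$.
\end{theorem}

Theorem~1.24 of \cite{MS21} is the case of a uniform map with $k=2\max\{\Delta_1,\Delta_2\}+7$.

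\subsubsection{Dense subclasses of $\dthree$}

Let $\T_{s,d}\triangleq\sum_{i=1}^s\prod_{j=1}^d x_{i,j}$.

\begin{theorem}[{\cite[Theorem 1.32]{MS21}}]\label{thm:sparse}
If $f\ne0$ is in the orbit of a polynomial with at most $2^t$ monomials, then $f\circ\G\neq0$ for every $(t+1)$-independent map $\G$.
\end{theorem}

\begin{theorem}\label{thm:tensor}
Let $f\neq g$ be in the orbits of $\T_{s_1,d_1}$ and $\T_{s_2,d_2}$. Then $f\circ\G\neq g\circ\G$ for every $6$-independent map $\G$.
\end{theorem}

This is Theorem~1.34 of \cite{MS21} without the uniformity assumption. Theorems~\ref{thm:rof} and~\ref{thm:sparse} already have short proofs in \cite{MS21}. We include those arguments for completeness and claim no new idea for them.

\subsection{Related work}

\paragraph{Identity testing for orbits:}
Saha and Thankey \cite{ST21}, and then Bhargava and Ghosh \cite{BG21}, constructed hitting sets for orbits of restricted read-once oblivious branching programs. These sets have quasipolynomial size, so they do not imply Theorem~\ref{thm:main}. Kaplan, Shpilka and Tal \cite{KST26} take interpolating sets and non-adaptive reconstruction algorithms as input, and lift them to sums of powers. We know of no earlier proof of the main theorem other than that of \cite{MS21}.

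\paragraph{Products of linear forms:}
Koiran and Ressayre \cite{KR18} give several black-box algorithms for factoring such products. One of them intersects the zero set with lines, as our algorithm does with the top homogeneous part of its input. The planes that we use are the two-dimensional case of the rank condenser of Forbes and Shpilka \cite{FS12}. Our formula for the linear functions is the classical rule for finding the asymptotes of a hypersurface. The expansion of a continuant over matchings goes back to Euler, and the weighted matching polynomial is that of Heilmann and Lieb \cite{HL72}.

\paragraph{Read-once formulas:}
Reconstructing a ROF around a point where all its first derivatives are nonzero is a standard idea \cite{BHH95,SV15}, and Lemma~\ref{lem:sametree} is a version of it. Recovering an alternating tree from a graph is the cotree construction \cite{CLS81}. Gupta, Saha and Thankey \cite{GST23} use the Hessian in a randomized equivalence test for ROFs. The study of a generator through its vanishing ideal is developed in \cite{HMM22}. The derivatives and restrictions in Lemma~\ref{lem:span} are adapted from Sections~5.2 and~6.2 of \cite{MS21}.

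\subsection{Proof technique}

The proof of the main theorem in \cite{MS21} first shows that independent maps simulate derivatives and restrictions. It then characterizes consecutive triples of variables by restricted second derivatives, builds a generator for these derivatives, and compares two members of the orbit in three stages. Reconstruction is a separate argument, which uses bivariate factoring and then finds the constant terms, the order and the scalars by three further procedures.

We instead use the expansion
\[
f=\cont_m(\ell_1,\ldots,\ell_m)=\prod_k\ell_k+\sum_{i\bmod m}\ \prod_{k\neq i,i+1}\ell_k+(\text{terms of degree at most }m-4),
\]
valid for $m\ge2$. Suppose that $\ell_i$ is constant in a direction $\vp_i$, and no other $\ell_k$ is. Then the coefficient of $z^{m-1}$ in $f(z\vp_i+\x)$ is a nonzero multiple of $\ell_i(\x)$, \emph{constant term included}. After the product is subtracted, the same lines reveal the coefficient of each $\prod_{k\ne i,j}\ell_k$. These coefficients form a weighted cycle, which gives the order and the scalars together.

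The directions $\vp_i$ come from the roots of one univariate polynomial, and all the lines belong to a family fixed in advance. The algorithm is therefore non-adaptive. Its query set is automatically an interpolating set, so we never have to compare two continuants.

For Theorems~\ref{thm:anf} and~\ref{thm:tensor}, we show that $f$ is determined by its Taylor expansion to order two at a generic point of the generator. The quadratic terms identify the tree and its bottom layer, and a ROF on a known tree is determined by such an expansion.

\subsection{Discussion}

We do not revisit the density and non-robustness statements of \cite{MS21}, or the two randomized algorithms that it takes from earlier work. Nor do we address its question of making these hitting sets robust. A more modest question is suggested by the fact that a member of $\mathcal C_n$ has only $O(n^2)$ parameters.

\begin{problem}
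Construct an explicit interpolating set of size $O(n^2)$ for $\mathcal C_n$.
\end{problem}

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cont} proves Theorem~\ref{thm:main}. Section~\ref{sec:maps} gives the properties of independent maps needed for the other theorems. Section~\ref{sec:rof} proves Theorems~\ref{thm:rof}, \ref{thm:anf} and~\ref{thm:tensor}, and Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse}.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$, and $h^{[d]}$ for the homogeneous part of degree $d$ of a polynomial $h$ (zero if $d<0$). The standard basis of $\F^n$ is $\ve_1,\ldots,\ve_n$, and $\ve_0\triangleq\bm0$. Derivatives are formal, and $\nabla h$ is the gradient of $h$.

For independent linear functions $\ell_1,\ldots,\ell_m$ we always write $L_i\triangleq\ell_i^{[1]}$. A \emph{dual set} consists of vectors $\vv_1,\ldots,\vv_m$ with $L_i(\vv_j)=\delta_{i,j}$; it can be found by Gaussian elimination. A linear function is \emph{monic} if the first variable that occurs in it has coefficient $1$.

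\begin{observation}\label{obs:lines}
If $\deg h\le d$ and $\vp\in\F^n$, then
\[
h(z\vp+\x)=h^{[d]}(\vp)\,z^d+\left(\nabla h^{[d]}(\vp)\cdot\x+h^{[d-1]}(\vp)\right)z^{d-1}+(\text{lower powers of }z).
\]
Hence $h^{[d]}(\vp)$, $h^{[d-1]}(\vp)$ and $\nabla h^{[d]}(\vp)$ can be read from the univariate polynomials $h(z\vp+\ve_k)$, $0\le k\le n$.
\end{observation}

\begin{proof}
Expand each monomial of $h$.
\end{proof}

\section{Interpolation and reconstruction for the continuant}\label{sec:cont}

In this section we prove Theorem~\ref{thm:main}. We assume $n\ge2$, as for $n=1$ the input is a univariate linear function.

\subsection{The continuant as a matching polynomial}

Given weights $w_{ij}\in\F$ on the unordered pairs of $[m]$, let
\[
M_w(x_1,\ldots,x_m)\triangleq\sum_{\mu}\ \prod_{\{i,j\}\in\mu}w_{ij}\prod_{k\text{ not covered by }\mu}x_k,
\]
where $\mu$ ranges over all matchings on $[m]$, including the empty one. Comparing terms, we have for nonzero scalars $\alpha_i$ that
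\begin{equation}\label{eq:scale}
M_w(\alpha_1x_1,\ldots,\alpha_mx_m)=\alpha_1\cdots\alpha_m\cdot M_{w'}(x_1,\ldots,x_m),\qquad w'_{ij}=\frac{w_{ij}}{\alpha_i\alpha_j}.
\end{equation}

\begin{observation}[Euler's rule]\label{obs:euler}
For $m\ge3$ we have $\cont_m=M_w$, where $w$ is $1$ on the edges of the cycle $(1,2,\ldots,m)$ and $0$ elsewhere. The polynomials $\cont_1=x_1$ and $\cont_2=x_1x_2+2$ also have the form $M_w$.
\end{observation}

\begin{proof}
A term of the trace chooses an index, $1$ or $2$, between every two cyclically consecutive matrices, that is, on every edge of the cycle. Matrix $k$ contributes $x_k$, $1$ or $0$ according as none, one or both of its edges have index $2$. So the nonzero terms are those in which the edges of index $2$ form a matching.
\end{proof}

Let $\cM_n$ be the class of all polynomials
\begin{equation}\label{eq:rep}
f=c\cdot M_w(\ell_1,\ldots,\ell_m),
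\end{equation}
where $1\le m\le n$, $c\ne0$, the weights are arbitrary, and the $\ell_i$ are independent and monic. By Observation~\ref{obs:euler} and \eqref{eq:scale}, $\mathcal C_n\subseteq\cM_n$. Sorting the matchings by size shows that $f-c\prod_k\ell_k$ has degree at most $m-2$, and that
\begin{equation}\label{eq:R}
R\triangleq\Big(f-c\prod_k\ell_k\Big)^{[m-2]}=c\sum_{i<j}w_{ij}\prod_{k\neq i,j}L_k.
\end{equation}
These two facts are all that the algorithm uses.

\subsection{The interpolating set and the algorithm}

Let $T\subseteq\F$ have $n^2$ elements and let $Z\subseteq T$ have $n+1$ elements. Choose a nonzero $\omega\in T$ such that $1,\omega,\ldots,\omega^{n-1}$ are distinct. This excludes only $0$ and the roots of $t^d-1$ for $1\le d<n$, so at most $1+\binom n2<n^2$ elements. Put $\gamma(t)\triangleq(1,t,\ldots,t^{n-1})$ and
\[
\cH\triangleq\left\{z_1\gamma(t)+z_2\gamma(\omega t)+\ve_k\ :\ t\in T,\ \ z_1,z_2\in Z,\ \ 0\le k\le n\right\}.
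\]
If $\deg f\le n$, then each of the polynomials
\[
F_k(t,z_1,z_2)\triangleq f\big(z_1\gamma(t)+z_2\gamma(\omega t)+\ve_k\big),\qquad 0\le k\le n,
\]
has degree less than $n^2$ in $t$ and at most $n$ in $z_1$ and in $z_2$. Thus they can be interpolated from the values of $f$ on $\cH$.

\begin{framed}
\noindent\textbf{Algorithm 1} (for $|\F|\ge n^3$).\\
\textbf{Input:} the values on $\cH$ of a polynomial $f$ as in \eqref{eq:rep}.\\
\textbf{Output:} $c$, $w$ and $\ell_1,\ldots,\ell_m$, up to a renumbering of $[m]$.
\begin{enumerate}
\item \emph{Directions.} Interpolate $F_0,\ldots,F_n$ and set $m=\deg_{z_1}F_0$. Let $\varphi(t,z)$ be the part of $F_0$ of total degree $m$ in $(z_1,z_2)$, evaluated at $(z_1,z_2)=(z,1)$. Among $n^3$ field elements, find $\tau$ such that $\varphi(\tau,z)$ has degree $m$ and distinct roots $r_1,\ldots,r_m$. Set $\vp_i=r_i\gamma(\tau)+\gamma(\omega\tau)$.
\item \emph{Linear functions.} Let $\ell_i(\x)$ be the coefficient of $z^{m-1}$ in $f(z\vp_i+\x)$, scaled to be monic. Let $c$ be the leading coefficient of $\varphi(\tau,z)$ divided by $\prod_iL_i(\gamma(\tau))$.
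\item \emph{Weights.} Compute a dual set $\vv_1,\ldots,\vv_m$, and for $i<j$ set
\[
w_{ij}=\frac{R(\vp_i)-L_j(\vp_i)\,\big(\nabla R(\vp_i)\cdot\vv_j\big)}{c\prod_{k\neq i,j}L_k(\vp_i)}.
\]
\end{enumerate}
\end{framed}

\paragraph{Analysis of Algorithm 1:} Fix a representation \eqref{eq:rep} of $f$. There is one claim for each step.

\begin{claim}\label{cl:dir}
Step 1 finds $m$ and a suitable $\tau$. After renumbering, $L_j(\vp_i)=0$ if and only if $j=i$.
\end{claim}

\begin{proof}
The polynomials $a_i(t)\triangleq L_i(\gamma(t))$ have the same coefficients as the $L_i$, so they are linearly independent and of degree less than $n$. Since $\deg f=m$ and $f^{[m]}=c\prod_iL_i$, we get $\deg_{z_1}F_0=m$ and
\begin{equation}\label{eq:phi}
\varphi(t,z)=c\prod_i\big(z\,a_i(t)+a_i(\omega t)\big).
\end{equation}
So $\tau$ is suitable unless it is a root of some $a_i$, or of some
\[
D_{ij}(t)\triangleq a_i(t)a_j(\omega t)-a_j(t)a_i(\omega t),\qquad i<j.
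\]
Subtracting a multiple of $a_i$ from $a_j$ does not change $D_{ij}$. To show $D_{ij}\ne0$ we may therefore assume that $d=\deg a_i$ and $e=\deg a_j$ differ. The coefficient of $t^{d+e}$ in $D_{ij}$ is then a nonzero multiple of $\omega^e-\omega^d\neq0$. Hence at most $n(n-1)+\binom n2(2n-2)<n^3$ elements are unsuitable.

By \eqref{eq:phi}, $\varphi(\tau,z)$ splits over $\F$, so we can test a candidate by finding roots and dividing them out. Finally, number the $\ell_i$ so that $r_i$ is the root of the $i$th factor. Then $L_j(\vp_i)=a_j(\tau)(r_i-r_j)$.
\end{proof}

At this point the algorithm knows $f$ on $n+1$ lines in each direction $\vp_i$:
\begin{equation}\label{eq:known}
f(z\vp_i+\ve_k)=F_k(\tau,r_iz,z),\qquad 0\le k\le n.
\end{equation}

\begin{claim}\label{cl:lin}
Step 2 can be carried out, and it returns $\ell_1,\ldots,\ell_m$ and $c$.
\end{claim}

\begin{proof}
By \eqref{eq:known} and Observation~\ref{obs:lines} with $d=m$, we know the coefficient of $z^{m-1}$ in $f(z\vp_i+\x)$. Only $c\prod_k\ell_k$ contributes to it, as the rest of $f$ has degree at most $m-2$. At $z\vp_i+\x$ this product equals
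\[
c\,\ell_i(\x)\prod_{k\ne i}\big(zL_k(\vp_i)+\ell_k(\x)\big).
\]
So the coefficient is $\ell_i(\x)$ times the nonzero scalar $c\prod_{k\neq i}L_k(\vp_i)$. The formula for $c$ follows from \eqref{eq:phi}.
\end{proof}

\begin{claim}\label{cl:wt}
Step 3 can be carried out, and it returns $w$.
\end{claim}

\begin{proof}
There is nothing to do if $m=1$. Otherwise, we now know $f-c\prod_k\ell_k$ on the lines \eqref{eq:known}, so Observation~\ref{obs:lines} with $d=m-2$ gives $R(\vp_i)$ and $\nabla R(\vp_i)$.

Moving in direction $\vv_j$ changes $L_j$ and no other $L_k$. By \eqref{eq:R}, $R(\vp_i+s\vv_j)$ therefore has degree at most $1$ in $s$, and the numerator in Step 3 equals $R(\vq)$ for $\vq=\vp_i-L_j(\vp_i)\vv_j$. We have $L_i(\vq)=L_j(\vq)=0$, and $L_k(\vq)=L_k(\vp_i)\neq0$ for all other $k$. Thus only one term of \eqref{eq:R} survives, and $R(\vq)=c\,w_{ij}\prod_{k\neq i,j}L_k(\vp_i)$.
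\end{proof}

Algorithm 1 is therefore correct. It performs polynomially many interpolations, root extractions and linear-algebra operations, each of polynomial size.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If $\F$ is too small, pass to its smallest extension of the required size, which has polynomially many elements. Independent functions stay independent over an extension.

\textbf{Interpolation.} Suppose that $f,g\in\cM_n$ agree on $\cH$. Apply Algorithm 1 to their common values, over the algebraic closure of $\F$. Its output represents both $f$ and $g$, so $f=g$. Also, $\cH$ hits $f$ because $F_0\ne0$.

\textbf{Reconstruction.} Write $f=\cont_m(\alpha_1\ell_1,\ldots,\alpha_m\ell_m)$ with monic $\ell_i$. Observation~\ref{obs:euler} and \eqref{eq:scale} give a representation \eqref{eq:rep} with $c=\prod_i\alpha_i$. Algorithm 1 returns this representation. In particular, its output lies over the original field even if it works in an extension.

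For $m=1$ output $c\ell_1$, and for $m=2$ output $(c\ell_1,\ell_2)$. For $m\ge3$ the pairs of nonzero weight form an $m$-cycle. Renumber along this cycle, from any vertex and in either direction. Then
\begin{equation}\label{eq:alpha}
\alpha_i\alpha_{i+1}=1/w_{i,i+1}\quad(i\bmod m),\qquad \alpha_1\cdots\alpha_m=c.
\end{equation}
Conversely, by \eqref{eq:scale}, every solution of \eqref{eq:alpha} satisfies $\cont_m(\alpha_1\ell_1,\ldots,\alpha_m\ell_m)=f$, so it suffices to find one. If $m$ is odd, then $\alpha_1=c\,w_{2,3}w_{4,5}\cdots w_{m-1,m}$. If $m$ is even, we may take $\alpha_1=1$, since multiplying the $\alpha_i$ alternately by a scalar and its inverse preserves \eqref{eq:alpha}. In both cases $\alpha_{i+1}=1/(w_{i,i+1}\alpha_i)$ gives the remaining values.
\end{proof}

\section{$k$-independent polynomial maps}\label{sec:maps}

The remaining theorems are unaffected by extending the field, so from now on $\F$ is algebraically closed. Fix a $k$-independent map $\G$. For $0\le r\le k$ let $\G_r$ be the sum of its first $r$ summands, and let
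\[
I_r\triangleq\{h\in\F[\x]:h\circ\G_r=0\}.
\]
This is the kernel of a homomorphism into a polynomial ring, so it is a prime ideal.

\begin{lemma}\label{lem:taylor}
If $h\in I_{r+s}$, then $h(\G_r+\x)$, viewed as a polynomial in $\x$, has no monomial that involves at most $s$ variables.
\end{lemma}

\begin{proof}
Given any set of at most $s$ coordinates, we can specialize summands $r+1,\ldots,r+s$ of $\G$ so that their sum has distinct fresh variables in these coordinates and $0$ elsewhere. So $h(\G_r+\x)$ vanishes when all the other $x_i$ are set to $0$.
\end{proof}

Given independent $\ell_1,\ldots,\ell_m$ and a dual set, define $\partial_ih\triangleq\nabla h\cdot\vv_i$ and $\rho_ih\triangleq h-\ell_i\,\partial_ih$. By the chain rule, on polynomials in $\ell_1,\ldots,\ell_m$ the operator $\partial_i$ differentiates with respect to $\ell_i$. On multilinear polynomials in $\ell_1,\ldots,\ell_m$, the operator $\rho_i$ sets $\ell_i$ to $0$. For $A\subseteq[m]$ we write $\partial_A=\prod_{i\in A}\partial_i$.

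\begin{corollary}\label{cor:ideal}
We have $I_{r+1}\subseteq I_r$, and both $\partial_i$ and $\rho_i$ map $I_{r+1}$ into $I_r$. No nonzero polynomial of degree at most $s$ lies in $I_s$.
\end{corollary}

\begin{proof}
For the first sentence, consider the constant and linear terms in Lemma~\ref{lem:taylor} with $s=1$. For the second, take $r=0$.
\end{proof}

\section{Orbits of read-once formulas}\label{sec:rof}

\subsection{A hitting set generator}

\begin{proof}[Proof of Theorem~\ref{thm:rof}]
Following \cite{SV15,MS21}, we show by induction on the number of leaves that if $f$ is non-constant, then so is $f\circ\G_{t+1}$. We may assume that no node computes a constant. For a single leaf use Corollary~\ref{cor:ideal}. If the root is a product gate, apply the induction hypothesis to both children. If it is a sum gate, pick a leaf $i$ under the child with fewer leaves. Up to a nonzero scalar, $\partial_if$ is the product of the side inputs of the product gates above $i$. It is thus a nonzero constant, or a non-constant member of the orbit of a ROF on at most $2^{t-1}$ variables. Hence $\partial_if\notin I_t$, and so $f-\beta\notin I_{t+1}$ for every $\beta\in\F$.
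\end{proof}

\subsection{An interpolating set generator for $\ANF_\Delta$ and $\T_{s,d}$}

We prove Theorems~\ref{thm:anf} and~\ref{thm:tensor} together. Throughout, $f=\Phi(\ell_1,\ldots,\ell_m)$, where either $\Phi=\ANF_\Delta$ and $r\ge\Delta$, or $\Phi=\T_{s,d}$ and $r=1$. The map $\G$ is $k$-independent with $k\ge r+6$.

\begin{observation}\label{obs:der}
If $A\ne\emptyset$ and $\partial_Af\neq0$, then $\partial_Af\notin I_r$.
\end{observation}

\begin{proof}
For $\T_{s,d}$, the derivative is a product of some of the $\ell_i$, none of which lies in the prime ideal $I_1$. A first derivative of $\ANF_j$ is a product of variable-disjoint copies of $\ANF_0,\ldots,\ANF_{j-1}$. By induction and Corollary~\ref{cor:ideal}, the orbit of $\ANF_j$ therefore avoids $I_{j+1}$. Differentiating further shows that $\partial_Af$ is a product of members of such orbits with $j<\Delta$.
\end{proof}

When $\deg\Phi\ge3$ we group the leaves into \emph{blocks}. In $\ANF_\Delta$ a block $B$ consists of the four leaves under a lowest sum gate. Calling them $1,2,3,4$, we set $q_B\triangleq L_1L_2+L_3L_4$. In $\T_{s,d}$, viewed as a tree of depth two, a block is a single leaf and $q_B\triangleq0$. Two distinct blocks are \emph{adjacent} if their first common gate is a product gate. Every block $B$ has a \emph{twin}, meaning another block that feeds the same product gate. A twin is adjacent to $B$ and otherwise has the same neighbors as $B$. Define
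\[
S(f)\triangleq\operatorname{span}\Big(\{q_B\}_B\cup\{L_iL_j: i,j\text{ lie in adjacent blocks}\}\Big).
\]

The theorems follow from three lemmas. In the first two, $f$ and $g$ have degree at least $3$.

\begin{lemma}\label{lem:span}
The part of $f(\G_{r+4}+\x)$ of degree $2$ in $\x$ determines $S(f)$.
\end{lemma}

\begin{lemma}\label{lem:blocks}
Let $g=\Phi'(\ell'_1,\ldots,\ell'_{m'})$, with $\Phi'$ from the same family as $\Phi$. If $S(f)=S(g)$, then $g=\Phi(\alpha_1\ell_1+\beta_1,\ldots,\alpha_m\ell_m+\beta_m)$ for some scalars $\alpha_i,\beta_i$.
\end{lemma}

\begin{lemma}\label{lem:sametree}
Let $\Psi(x_1,\ldots,x_m)$ be computed by a ROF over some field, and suppose that every variable occurs in $\Psi^{[1]}$. Then $\Psi$ is determined by its terms of degree at most $2$ together with the underlying tree, whose leaves are named by their variables.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:anf} and~\ref{thm:tensor}]
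Take $r=\max\{\Delta_1,\Delta_2\}$ or $r=1$, respectively. We assume $f-g\in I_{r+6}$ and show $f=g$. If both degrees are at most $2$, this is Corollary~\ref{cor:ideal}. If, say, $\deg f\ge3>\deg g$, then for some $A$ of size $3$ we have $0\neq\partial_Af=\partial_A(f-g)\in I_r$, contrary to Observation~\ref{obs:der}.

So let both degrees be at least $3$. By Lemma~\ref{lem:taylor}, $f(\G_{r+4}+\x)$ and $g(\G_{r+4}+\x)$ agree in degrees at most $2$ in $\x$. By Lemmas~\ref{lem:span} and~\ref{lem:blocks}, they are ROFs on the same binary tree in the variables $L_1,\ldots,L_m$, over the field of rational functions in the variables of $\G$. In the first of them the coefficient of $L_i$ is $(\partial_if)\circ\G_{r+4}$, which is nonzero by Observation~\ref{obs:der}. By Lemma~\ref{lem:sametree} the two shifted polynomials are equal, and hence $f=g$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:span}}

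\begin{proof}
Since $\Phi$ is multilinear, the quadratic part in question is
\begin{equation}\label{eq:quad}
\sum_{\{i,j\}}(f_{ij}\circ\G_{r+4})\,L_iL_j+\sum_B(f_B\circ\G_{r+4})\,q_B.
\end{equation}
The first sum is over pairs of leaves in adjacent blocks, and $f_{ij}=\partial_i\partial_jf$. The second sum is present only for $\ANF_\Delta$, and $f_B=\partial_1\partial_2f=\partial_3\partial_4f$ for $B=\{1,2,3,4\}$. It suffices to show that the $f_{ij}$ and $f_B$ are linearly independent modulo $I_{r+4}$. Indeed, when \eqref{eq:quad} is then expanded in the variables of $\G$, its coefficients span exactly $S(f)$.

Take a linear combination that lies in $I_{r+4}$. A product of at most four operators $\partial_i,\rho_i$ maps it into $I_r$. If the product sends one polynomial of the combination to a nonzero $\partial_Af$ and kills the others, then by Observation~\ref{obs:der} the coefficient of that polynomial is $0$. We isolate each polynomial in this way.
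\begin{itemize}
\item For $f_{ij}$ in $\T_{s,d}$, use $\rho_i\rho_j\partial_h$, where $h$ is a third leaf of the same product. The only monomial containing $h$ also contains $i$ and $j$. So $\partial_a\partial_bf$ is killed unless $\{a,b\}=\{i,j\}$, in which case it is sent to $\partial_{\{i,j,h\}}f\ne0$.
\item For $f_{ij}$ in $\ANF_\Delta$, use $\rho_i\rho_j\partial_{i'}\partial_{j'}$, where $i',j'$ are the sibling leaves of $i,j$. A monomial contains $i',j'$ exactly when it contains $i,j$. Again only $f_{ij}$ survives, and it is sent to $\partial_{\{i,j,i',j'\}}f\neq0$.
\item Now only the $f_B$ remain. For $B=\{1,2,3,4\}$ use $\rho_1\rho_3\partial_h$, where $h$ is a leaf in the twin of $B$. A monomial containing $h$ contains exactly one of $1$ and $3$. So $f_{B'}$ is killed for $B'\ne B$, while $f_B$ is sent to $\partial_{\{1,2,h\}}f\neq0$.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:blocks}}

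\begin{proof}
Let $V_B\triangleq\operatorname{span}\{L_i:i\in B\}$. We recover these spaces and the tree from $S=S(f)$. A vector is a common zero of $S$ exactly when every $q_B$ vanishes on it, and the blocks $B$ for which $V_B$ does not vanish on it are pairwise non-adjacent. So the zero set of $S$ is the union, over the maximal independent sets $J$ of blocks, of
\[
Z_J\triangleq\{\vv: V_B\text{ vanishes at }\vv\text{ for }B\notin J,\ \ q_B(\vv)=0\text{ for }B\in J\}.
\]
In coordinates extending the $L_i$, the set $Z_J$ is a product of an affine space and copies of the irreducible quadric $x_1x_2+x_3x_4=0$, so it is irreducible. It contains all coordinate vectors except those of blocks outside $J$, so the linear forms vanishing on it make up $U_J\triangleq\bigoplus_{B\notin J}V_B$. No $U_J$ contains another. Hence the $Z_J$ are the irreducible components of the zero set, and $S$ determines the family $\{U_J\}$.

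For $B'\neq B$, some $J$ contains $B'$ but not $B$. If the two are adjacent, extend $\{B'\}$; otherwise extend the pair consisting of $B'$ and a twin of $B$. Thus $V_B=\bigcap_{J\not\ni B}U_J$, and the $V_B$ are precisely the minimal nonzero intersections of the $U_J$. Two blocks are adjacent exactly when every $U_J$ contains one of their two spaces. Up to a scalar, $q_B$ is the only element of $S$ that is a polynomial in the forms of $V_B$. Finally, the adjacency graph determines the tree above the blocks. On the blocks below a gate, the children of the gate are the connected components of the graph for a sum gate, and of its complement for a product gate.

Consequently $\Phi'=\Phi$. After reordering children in the formula for $g$, its blocks have the same spaces $V_B$, and their forms $q'_B$ are proportional to the $q_B$. For $\T_{s,d}$ this is the assertion. For $\ANF_\Delta$, choose $\vu$ such that $\ell'_i(\x)=L'_i(\x+\vu)$ for all $i$. Block $B$ of $g$ computes $q'_B(\x+\vu)=\alpha\,q_B(\x+\vu)$ for some scalar $\alpha$. This has the required form, because $L_i(\x+\vu)$ is $\ell_i(\x)$ plus a constant.
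\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:sametree}}

\begin{proof}
Rescale the variables so that $\Psi^{[1]}=\sum_ix_i$. For a node $v$, let $\Psi_v$ be $\Psi-\Psi(\bm0)$ with all variables not below $v$ set to $0$. As the formula is read-once, $\Psi_v$ is an affine function of the polynomial computed at $v$. This affine function is invertible, since $\Psi_v$ is non-constant. At leaf $i$ we have $\Psi_v=x_i$. If $v$ has children $u,u'$, then $\Psi_v$ is a linear combination of $1$, $\Psi_u$, $\Psi_{u'}$ and $\Psi_u\Psi_{u'}$. Comparing terms of degree at most $2$ gives
\[
\Psi_v=\Psi_u+\Psi_{u'}+\theta\,\Psi_u\Psi_{u'},
\]
where $\theta$ is the coefficient of $x_ix_j$ in $\Psi$, for any $i$ below $u$ and $j$ below $u'$. This recursion determines $\Psi-\Psi(\bm0)$.
\end{proof}

\section{Orbits of sparse polynomials}\label{sec:sparse}

We use the halving argument of \cite{MS21}, with one added case for derivatives that vanish in positive characteristic.

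\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $f=g(\ell_1,\ldots,\ell_m)$, where $g\neq0$ has at most $2^t$ monomials. We show $f\notin I_{t+1}$ by induction on $t$, and for fixed $t$ on $\deg g$. This is clear for constant $g$. If $g=x_ih$, or if $g=h^p$ in characteristic $p$, then $h$ has the same number of monomials and smaller degree. We are then done, because $I_{t+1}$ is prime and contains no $\ell_i$.

Otherwise, as $\F$ is algebraically closed, there is an $i$ for which both $g_1=\partial g/\partial x_i$ and $g_0=g|_{x_i=0}$ are nonzero. Together they have at most $2^t$ monomials, so $t\ge1$ and one of them has at most $2^{t-1}$. Suppose that $f\in I_{t+1}$. Then $I_t$ contains $\partial_if$, which is in the orbit of $g_1$. Next, pick $j$ with $L_i(\ve_j)\ne0$. By Lemma~\ref{lem:taylor}, $f(\G_t+z\ve_j)=0$. Substituting $z=-\ell_i(\G_t)/L_i(\ve_j)$ shows that $I_t$ contains $g_0$ evaluated at the independent functions
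\[
\ell_a-\frac{L_a(\ve_j)}{L_i(\ve_j)}\,\ell_i,\qquad a\ne i.
\]
So $I_t$ meets the orbits of both $g_0$ and $g_1$, which contradicts the induction hypothesis.
\end{proof}

\end{document}
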